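# The Griffiths phase of threshold models fills the whole control parameter range on hierarchical modular networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the $K=2$ threshold model on small-world hierarchical modular networks have indicated a Griffiths phase in a window of activation probabilities $\lambda$, below a hybrid transition to an active state. Here we prove that the Griffiths phase exists and that in the thermodynamic limit it covers all of $0<\lambda<1$. This holds for every threshold $K\ge2$ and every link density, provided the decay exponent $s$ of the long links exceeds $s_K=2+4/[K(K+1)]$. The simulated networks have $s=3>s_2=8/3$, so the transition seen on them can only be a crossover. The activity density and the avalanche survival probability lie between two power laws, whose exponents are both of order $1/|\ln(1-\lambda)|$ as $\lambda\to1$. Inhibitory links and refractory states are allowed. The value $s_K$ is sharp: activity still dies out at $s=s_K$, while for $2<s<s_K$ dense excitatory networks have an active phase.

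## I. INTRODUCTION

Homogeneous systems with an absorbing state usually relax exponentially away from their critical point. Quenched heterogeneity can change this. A rare region (RR) may be locally active, with a probability exponentially small in its size and a lifetime exponentially large in it. Averaging over such regions gives power-law (PL) decay in an extended parameter range, the Griffiths phase (GP) [1,2].

GPs have been proposed as a source of scale-free brain activity that needs no fine tuning [3]. For the contact process they were conjectured to require a finite topological dimension [4]. Later simulations found them on hierarchical modular networks (HMN) [3,5] and on loosely coupled modular networks of infinite dimension [6].

In threshold models a node needs $K\ge2$ active neighbors to become active. Mean-field theory then gives a hybrid phase transition (HPT), where a jump coexists with critical scaling. Ódor and de Simoni [7] simulated the $K=2$ model on small-world HMNs of up to 65536 nodes. In the excitatory case they found non-universal PLs for $0.315\lesssim\lambda\lesssim0.33$ and a jump to an active state near $\lambda=0.345$. They attributed the GP to the fragmentation of activity by modules. Recently Lorenzoni *et al.* [8] gave numerical and phenomenological evidence that non-communicating clusters also cause slow decay on lattices, starting from low densities.

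Rigorous work has concerned other settings. Discontinuous transitions are known for threshold contact processes on trees and random graphs [9–11]. Griffiths behavior has been established for the ordinary contact process on percolated graphs [12]. The closest result to ours is that of Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck [13], who studied threshold contagion *without deactivation* on Kleinberg's small-world lattice. They showed that the spreading time changes from polylogarithmic to polynomial at the exponent we call $s_K$. That value, and the count of $K(K+1)/2$ links behind it, are theirs.

In this study we show that, with deactivation, $s_K$ decides whether an active phase can exist at all. Above $s_K$, every node belongs to a finite set that can never be reactivated once it falls silent, and the size of this set has an exponential tail. This proves the GP of Ref. [7] on networks of infinite topological dimension, extends it to all $0<\lambda<1$, and excludes the HPT there. The results are analytical, and no simulations are reported.

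## II. COUNTING APPROXIMATION

This section is heuristic and is not used in the proofs.

Consider a silent module of $N$ nodes in a fully active environment. A given node has a link from outside with probability $\varepsilon\sim N^{-(s-2)/2}$. To restart the module, one node needs $K$ outside links, a neighbor of it needs $K-1$, and so on [13]. Altogether

$$\kappa=K(K+1)/2$$

links must arrive at one place. The expected number of such places is of order

$$N\varepsilon^{\kappa}\sim N^{1-\kappa(s-2)/2},$$

which tends to zero when

$$s>s_K=2+\frac{2}{\kappa}=2+\frac{4}{K(K+1)} .$$

The networks of Ref. [7] have $s=3$ and mean degree $\langle k\rangle=12$, of which about 7.5 comes from random links. A module of $N=4^{l+1}$ nodes then has $\varepsilon\approx7.5\cdot2^{-l}$ and roughly $N\langle k\rangle\varepsilon^3/2\approx10^4\cdot2^{-l}$ restarting places. This falls below one only for $N$ between $10^8$ and $10^9$, which suggests why smaller networks appear to have a stable active state.

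## III. THRESHOLD MODEL ON HIERARCHICAL MODULAR NETWORKS

We use the HMN2d construction described in Refs. [5,7], with independent random links. The nodes are $0,1,2,\dots$. They are divided into consecutive *$l$-modules* of $N_l=4^{l+1}$ nodes, for each $l\ge0$. The *level* of a pair of nodes is the least $l$ for which they share an $l$-module.

There are two kinds of *fixed* links. Each 0-module is fully connected, and *backbone* links run from the first and last nodes of each 0-module to the first node of the next. Every other pair of level $l\ge1$ receives a *random* link with probability

$$p_l=\min(1,\,b\,2^{-sl}),\qquad b>0,\quad s>2 .$$

Backbone and random links may each be directed or symmetric. The network $G_L$ is the restriction to the first $L$-module.

Let $\hat G$ be the infinite network with directions ignored. Its random links are independent and have probabilities at most $2p_l$. Since $s>2$, its expected degrees are bounded by a constant $\bar k$.

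For $s<4$ the topological dimension of $\hat G$ is infinite, by a standard argument [14]. Take $s/4<\beta<1$. Two $\lceil\beta l\rceil$-modules inside an $l$-module are unjoined with probability at most $\exp(-c\,2^{(4\beta-s)l})$. With high probability, the diameter of an $l$-module is therefore at most one plus twice the largest diameter of these submodules. Iterate this $j$ times and bound the last diameters by the module sizes. The undirected diameter of $G_L$ is then $O(N_L^{\beta^j})$ for every fixed $j$.

The dynamics is synchronous. Let $\xi_i(t)$ be independent variables, equal to 1 with probability $\lambda$ and to 0 otherwise. The states $x_i\in\{0,1\}$ evolve by

$$x_i(t+1)=\xi_i(t+1)\;\mathbf 1\Big[x_i(t)=1\ \text{ or }\ \sum_j w_{ij}x_j(t)\ge K\Big].\tag{1}$$

This is the rule of Ref. [7], with deactivation probability $1-\lambda$. We consider three versions.

- In the *excitatory* model, every link $j\to i$ has weight $w_{ij}=1$.
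- In the *inhibitory* model, each link independently has weight $-1$ with probability $f<1$.
- In the *inhibitory-refractory* model, in addition, a node deactivated at time $u$ stays inactive at times $u+1,\dots,u+\Delta$. No node is refractory initially.

Let $\rho_L(t)$ be the mean density on $G_L$ from the fully active state. An *avalanche* starts from $K$ consecutive nodes at a uniformly random position. Let $P_L(t)$ be the probability that it is alive at time $t$, and let $S=\sum_{i,t}x_i(t)$ be its size. Averages include the network. We write

$$g=-\ln(1-\lambda).$$

**Theorem 1.** *Let $K\ge2$, $s>s_K$ and $b>0$, in any of the three models. There are constants $c,C>0$ and $\lambda_0<1$, independent of $\lambda$, with the following property. For every $0<\lambda<1$ there are finite $a(\lambda)$ and $t_0(\lambda)$ such that, whenever $t\ge t_0$ and $N_L\ge(\ln t)^2$,*

$$t^{-a(\lambda)}\le\rho_L(t),\,P_L(t)\le t^{-c/g},\tag{2}$$

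$$t^{-a(\lambda)}\le \Pr(S\ge t)\le t^{-c/(1+g)} .\tag{3}$$

*Moreover $a(\lambda)\le C/g$ for $\lambda\ge\lambda_0$. From any initial state, $G_L$ is inactive by time $N_L^{Cg}$ with probability tending to one as $L\to\infty$.*

The bounds are uniform in system size, so they describe a true GP. They also prove non-universality, since the decay exponents in Eq. (2) diverge as $\lambda\to0$ and vanish as $\lambda\to1$.

**Theorem 2.** *Let $K\ge2$ and $0<\lambda<1$.*

*(i) If $s=s_K$, then $\sup_L\rho_L(t)\to0$ as $t\to\infty$, for every $b$ and in all three models.*

*(ii) If $2<s<s_K$ and $b$ is large enough, then the excitatory model satisfies, for all $t$,*

$$\liminf_{L\to\infty}\rho_L(t)\ge\frac{\lambda}{8},\qquad \liminf_{L\to\infty}P_L(t)\ge\frac1{8K}.$$

Below, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on the module level or, unless stated, on $\lambda$. We use Harris' inequality [15]: increasing events of independent variables are positively correlated, and so are decreasing events.

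## IV. DYNAMICAL BEHAVIOR

### A. Fragmentation of the network

This subsection concerns only the graph $\hat G$. Adapting a term from bootstrap percolation [16], we call a finite set $W$ a *fort* if each of its nodes has fewer than $K$ neighbors outside $W$.

A *growth sequence* from a set $Z$ is a finite sequence of distinct nodes outside $Z$, each having $K$ neighbors that lie in $Z$ or occur earlier. We fix $K$ such neighbors for each node and call them its *parents*.

For a finite set $U$, let $W(U)$ be the set of its nodes that occur in no growth sequence from the complement of $U$. Then $W(U)$ is a fort. Indeed, suppose one of its nodes had $K$ neighbors outside $W(U)$. Concatenating the growth sequences of those neighbors that lie in $U$, without repetitions, would give a growth sequence for that node.

Put $h=K^2-K+1$. A *nucleus* in a set $X$ is a tree of at most $h$ nodes of $X$, together with $\kappa$ *crossing links* that join the tree to nodes outside $X$. The next lemma is a version of the counting in Ref. [13].

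**Lemma 1.** *Let $X\cap Z=\emptyset$, and let $v\in X$ occur in a growth sequence from $Z$. Then at least one of the following holds.*

*(i) The node $v$ has two parents outside $X$.*

*(ii) There is a nucleus in $X$ each of whose nodes, including the outer ends of the crossing links, equals $v$, precedes $v$, or lies in $Z$.*

*Proof.* For $y\in X$ in the sequence, let $A(y)$ consist of $y$ and all nodes reached from it by repeatedly passing to a parent in $X$. If $|A(v)|<K$, then $v$ has at most $K-2$ parents in $X$, and (i) holds.

Otherwise let $y$ be the earliest node of $A(v)$ with $|A(y)|\ge K$. Each parent $y'\in X$ of $y$ has $|A(y')|\le K-1$, so $|A(y)|\le1+K(K-1)=h$. The set $A(y)$ is connected. Its $r$-th earliest node has at most $r-1$ parents in $X$, hence at least $K-r+1$ outside. Summing over $r\le K$ gives $\kappa$ crossing links. ∎

Now fix a level $l>h$, so that $N_l>4h$. Call a random link *long* if its level exceeds $l-h$. The expected number of long links at any node is at most

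$$\varepsilon_l=\sum_{m>l-h}3\cdot4^m\cdot2p_m\le Cb\,N_l^{-(s-2)/2}.$$

For an $l$-module $B$, a nucleus in $B$ is called *inner*, and a nucleus in its complement is called *outer*.

**Lemma 2.** *Every inner or outer nucleus of $B$ contains a long link. The expected number of these nuclei is at most $C(N_l\varepsilon_l^\kappa+\varepsilon_l)$.*

*Proof.* A random crossing link has level above $l$, so it is long. Suppose instead that all $\kappa\ge3$ crossing links are backbone links. Only two backbone links cross each end of $B$, so the tree reaches both ends. It then contains two nodes whose labels differ by at least $N_l-4$, and hence a link whose ends differ by at least $N_l/h$. This exceeds both 4 and $N_{l-h}$, so that link is random and long.

To count nuclei, root each one at the end in $B$ of a crossing link, choosing a backbone link if there is one. There are boundedly many shapes. Sum over the other nodes, moving away from the root. Each link contributes a factor at most $\bar k$, and a long link at most $\varepsilon_l$.

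If all crossing links are random, there are $N_l$ roots and $\kappa$ long links. Otherwise there are at most three roots and at least one long link. ∎

For $s>s_K$ the bound of Lemma 2 is at most $CN_l^{-\theta}$, where

$$\theta=\min\Big\{1,\ \frac{s-2}2,\ \frac{\kappa(s-2)}2-1\Big\}>0 .$$

A typical large module thus has no nucleus. This alone gives only a polynomial tail for fort sizes, and hence only a logarithmic bound on the decay of activity. To obtain PLs we enlarge the candidate fort along the links that could restart it.

**Proposition 3.** *If $s>s_K$, there is $\mu>0$ such that, for all nodes $v$ and all $n$,*

$$\Pr(v\text{ lies in no fort of at most }n\text{ nodes})\le Ce^{-\mu n}.$$

*Proof.* Fix a large level $l$, to be chosen below. In this proof "module" means $l$-module.

*Exploration.* We build a list $D$ of nodes, starting from $v$. Whenever the first node $i>0$ of a module enters $D$, we also add $i-1$ if it is absent. A pointer runs through the list. At its current node $y$ we make one of the following moves, if possible.

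- **(a)** Find a path of at most $h$ links from $y$ whose other nodes are all outside $D$ and whose last link is long. Add its nodes to $D$.
- **(b)** Find an inner nucleus of the module of $y$ whose tree is disjoint from $D$. Add its tree and the outer ends of its crossing links to $D$.

If no move is possible, the pointer advances. All choices follow a fixed ordering. Each move adds at most $J=2(h+\kappa)$ nodes.

*Number of moves.* Every link used in a move has an end outside $D$ before the move, and both ends in $D$ after it. Different moves therefore use different links.

Record the run up to the $n$-th move as a word in the letters "move" and "advance". The list then has at most $Jn+2$ nodes, so there are at most $2^{(J+1)n+2}$ such words. Given the word and the earlier moves, the current node is determined. By Lemma 2, the probabilities of all paths and nuclei that could be used in the next move sum to at most

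$$\eta_l=C(N_l\varepsilon_l^\kappa+\varepsilon_l).$$

Since the links are distinct, their probabilities multiply, and

$$\Pr(\text{at least }n\text{ moves})\le4\,(2^{J+1}\eta_l)^n .\tag{4}$$

The constant $J$ does not depend on $l$, while $\eta_l\to0$. Choose $l$ with $2^{J+1}\eta_l\le1/2$. Then the exploration stops almost surely, and $|D|$ has an exponential tail.

*The final list.* A move that is impossible at $y$ remains impossible as $D$ grows. The final list therefore has two properties.

- **(P1)** A path of at most $h$ links that starts in $D$ and whose last link is long ends in $D$. Otherwise its part after the last visit to $D$ would allow move (a).
- **(P2)** If a module meets $D$, then the tree of each of its inner nuclei meets $D$.

Let $U$ be the union of the modules that meet $D$, and let $Z$ be its complement. We claim that $D\subset W(U)$.

Suppose not. Take a growth sequence from $Z$ that meets $D$, and let $v'$ be its first node in $D$. Apply Lemma 1 to $v'$, with $X$ the module of $v'$.

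In case (i), $v'$ has two parents outside $X$, and neither is in $D$. By (P1), neither is joined to $v'$ by a random link, so both are joined by backbone links. This forces $v'$ to be the first node of $X$ and one of the parents to be $v'-1$. But $v'-1\in D$, a contradiction.

In case (ii), no node of the nucleus other than $v'$ can be in $D$. By (P2), $v'$ belongs to its tree. By Lemma 2, the nucleus contains a long link. Follow the tree from $v'$ to that link and cross it. By (P1), this path ends at a node of $D$ different from $v'$, again a contradiction.

Hence $v$ lies in the fort $W(U)$, which has at most $N_l|D|$ nodes. ∎

### B. Excitatory model

**Upper bound on the density.** If all $\xi_i(u)$ vanish on a fort, the fort is inactive at time $u$. By Eq. (1) it then stays inactive forever. For a fort of at most $n$ nodes, this happens independently at each step with probability at least $e^{-gn}$. A node of such a fort is therefore active at time $t$ with probability at most

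$$\exp(-te^{-gn}).\tag{5}$$

Take $n=\lfloor \ln t/(2g)\rfloor$ in Proposition 3. For every node, every $L$ and every initial state,

$$\Pr(x_v(t)=1)\le Ct^{-\mu/(2g)}+e^{-\sqrt t}.\tag{6}$$

This gives the upper bound on $\rho_L$. Summing Eq. (6) over all nodes at time $t=\lfloor N_L^{4g/\mu}\rfloor$ gives the bound on the extinction time.

**Upper bounds on avalanches.** Let $l$ now be any large level, and fix an integer $j\ge2(1+\theta)/(s-2)$. Except with probability $CN_l^{-\theta}$, the following three statements hold.

1. The seed lies in a single $l$-module $B$. This fails with probability at most $2K/N_l$.
2. The module $B$ has no outer nucleus, by Lemma 2.
3. No random link at $B$ has level above $jl$. This fails with probability at most $N_l\varepsilon_{jl}\le CN_l^{-\theta}$.

The nodes outside $B$, listed by first activation time, form a growth sequence from $B$. By Lemma 1 and statement 2, each of them is a neighbor of $B$. By statement 3, the avalanche stays within the $jl$-module containing $B$ and at most three backbone neighbors of $B$. Given the seed position, this is a deterministic set of at most $N_l^j+3$ nodes.

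Choose $l$ so that

$$N_l\le t^\gamma<4N_l,\qquad \gamma=\frac{\mu}{2g(j+\theta)} .$$

For large $t$, Eq. (6) gives

$$P_L(t)\le CN_l^{-\theta}+C(N_l^j+3)\,t^{-\mu/(2g)}\le Ct^{-\gamma\theta}.$$

Outside the same exceptional events, $S\le4t^{1+j\gamma}$. Since $\gamma\theta\ge c/g$ and $\gamma\theta/(1+j\gamma)\ge c/(1+g)$, the upper bounds in Eqs. (2) and (3) follow.

**Lower bounds.** We construct RRs that are long-lived at any given $\lambda>0$. Call the $k_0$-modules *cells*, where $m=N_{k_0}\ge K$. Let $R$ be a module consisting of $w\ge4$ cells, numbered $0,\dots,w-1$. Call $R$ *dense* if all pairs of its nodes in the same or adjacent cells are linked in both directions.

There are $3w4^{-r}$ pairs of adjacent cells at level $k_0+r$, and $\ln(1/p_{k_0+r})$ grows only linearly in $r$. Summing over $r$ gives

$$\Pr(R\text{ dense})\ge e^{-Aw},\tag{7}$$

where $A$ depends on $m$ but not on $w$ or $\lambda$.

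Suppose $R$ is dense. Consider the sites $(j,u)$ with $0\le j<w$ and $j+u$ even. Such a site is *open* if at least $K$ nodes of cell $j$ have $\xi_i(u)=1$, and *closed* otherwise. Sites are closed independently with probability

$$q=\Pr(\mathrm{Bin}(m,\lambda)<K).$$

If cell $j-1$ or $j+1$ has $K$ active nodes at time $u-1$ and $(j,u)$ is open, then cell $j$ has $K$ active nodes at time $u$. Activity thus follows the open paths of oriented site percolation on a strip.

We bound the lifetime of the strip by the usual contour argument [17]. A site is *wet* if $u\le0$ or if an open path from time 0 reaches it. Center a diamond $|x-j|+|y-u|\le1$ at each site. If no site at time $t$ is wet, the boundary of the wet diamonds contains a self-avoiding path from $x=0$ to $x=w-1$, with the wet region on its right. This path has $r\ge w-1$ edges and one of at most $t+1$ starting points.

At least $r/2$ of its edges point to the right. Each of them has a wet diamond below and a non-wet diamond above, and the upper site must be closed. A diamond has two lower edges, so the path determines at least $r/4$ closed sites.

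Put $\zeta=3q^{1/4}$, and choose $m$ so large that $\zeta\le1/2$. Then

$$\Pr(\text{no wet site at time }t)\le(t+1)\sum_{r\ge w-1}\zeta^r\le2(t+1)\zeta^{w-1}.\tag{8}$$

Let $w$ be the least power of 4 for which the right side is at most $1/2$. For large $t$ we have $w\le5\ln t/\ln(1/\zeta)$ and $mw\le(\ln t)^2\le N_L$. Equations (7) and (8) give

$$\rho_L(t)\ge \frac{e^{-Aw}}{2mw}.$$

For avalanches, the seed consists of the first $K$ nodes of some module of $w$ cells with probability at least $1/(mw)$. The diagonal sites $(j,j)$, $1\le j<w$, are all open with probability at least $2^{-w}$. Every path from time 0 to time $t\ge w$ meets the diagonal, because $j-u$ is even, starts nonnegative, and changes by $0$ or $-2$ at each step. Harris' inequality therefore gives

$$P_L(t)\ge\frac{e^{-Aw}\,2^{-w-1}}{mw}.$$

Also $\Pr(S\ge t)\ge P_L(t)$. All lower bounds in Theorem 1 now hold with

$$a(\lambda)=\frac{5(A+1)}{\ln(1/\zeta)} .$$

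For $\lambda$ near 1 we keep $m$, and hence $A$, fixed. Then $q\le me^{-g}$, so $\ln(1/\zeta)\ge cg$ and $a(\lambda)\le C/g$.

### C. Inhibitory model

The upper bounds used only two facts about the dynamics: activation requires $K$ active neighbors, and $\xi_i(t)=0$ forces $x_i(t)=0$. Both remain true with negative weights.

For the lower bounds we also require that no link into $R$ be inhibitory. Given that $R$ is dense, the expected number of links into it is at most $mw(3m+\bar k)$. By Jensen's inequality, the extra requirement has probability at least $(1-f)^{mw(3m+\bar k)}$. This changes only the constant $A$ in Eq. (7).

### D. Inhibitory-refractory model

The upper bounds are again unchanged. For the lower bounds, call $(j,u)$ open if at least $K$ nodes of cell $j$ have $\xi_i=1$ at all times $u-\Delta,\dots,u$, extending $\xi$ to nonpositive times. These nodes are not refractory at time $u$, so activity still follows open paths. Openness is still an increasing event, and now

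$$q=\Pr(\mathrm{Bin}(m,\lambda^{\Delta+1})<K)\le m(\Delta+1)e^{-g}.$$

For fixed $\lambda$, this tends to zero as $m\to\infty$.

Distinct sites whose times agree modulo $\Delta+1$ are independent. Among the $r/4$ closed sites of a contour, at least a fraction $1/(\Delta+1)$ lie in one residue class. Hence Eq. (8) holds with $\zeta=3q^{1/(4\Delta+4)}$, and the rest of the argument is the same. This completes the proof of Theorem 1. ∎

## V. STEADY STATE BEHAVIOR

For $s>s_K$, Theorem 1 shows that the steady state density is zero at every $\lambda<1$. We now prove Theorem 2, which shows where this ends.

**The marginal case $s=s_K$.** Fix a node $v$ and large levels $l_0<l_1<\dots<l_n$. Let $B_r$ be the $l_r$-module of $v$. For $r\ge1$, let $F_r$ be the event that $B_r$ has no inner nucleus whose tree avoids $B_{r-1}$.

At $s=s_K$ the bound of Lemma 2 is at most a constant. Each possible nucleus contains a long link, so its probability is at most $1/2$. Harris' inequality and $1-p\ge e^{-2p}$ for $p\le1/2$ give $\Pr(F_r)\ge c_0>0$, uniformly in the levels.

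The event $F_r$ depends only on pairs with an end in $B_r$ and no end in $B_{r-1}$. These sets of pairs are disjoint, so the $F_r$ are independent.

Every nucleus contains a long link. Rooting the count in $B_{r-1}$ shows that the expected number of inner nuclei of $B_r$ meeting $B_{r-1}$ is at most $CN_{l_{r-1}}\varepsilon_{l_r}$. The same quantity bounds the probability that $v$ has a random link leaving $B_r$. Given $\delta>0$, let the levels grow so fast that these probabilities sum to less than $\delta$.

If $v$ is not a multiple of $N_{l_1}$, it has at most one backbone link leaving each $B_r$, $r\ge1$. Except with probability $\delta+(1-c_0)^n$, some $B_r$ then has no inner nucleus and gives $v$ at most one outside neighbor. By Lemma 1, $v$ lies in the fort $W(B_r)$. Equation (5) yields

$$\limsup_{t\to\infty}\ \sup_L\rho_L(t)\le\delta+(1-c_0)^n+1/N_{l_1}.$$

The right side can be made arbitrarily small, which proves (i).

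**The active phase for $2<s<s_K$.** We use a space-time version of the Newman–Schulman renormalization [18], with the restarting mechanism of Ref. [13]. Here constants may depend on $\lambda$, but not on $b$ or on the scales. The excitatory dynamics is monotone in the initial state and in the set of links.

Take a large level $l_0$ and $b\ge2^{sl_0}$. Define

$$M_0=N_{l_0},\qquad n_k=4^{k+2},\qquad M_{k+1}=n_kM_k,$$

$$\tau_0=1,\qquad\tau_{k+1}=3\tau_k+2K,\qquad \phi_k=\prod_{j<k}(1-1/n_j)>\tfrac12 .$$

A *$k$-block* is a module of $M_k$ nodes. Each 0-block is fully connected, and we fix in it $\lfloor M_0/K\rfloor$ disjoint *groups* of $K$ consecutive nodes.

A $k$-block is *good* in a time interval of length $\tau_k$ if it contains

- a family $I$ of at least $\phi_kM_k/(2K)$ groups, and
- a set $O$ of at least $\phi_k\lambda M_k/2$ nodes,

such that the dynamics restricted to the block, started from any single group of $I$, has all of $O$ active at the end. This depends only on the links inside the block and on its $\xi$ variables in that interval. We select $I$ and $O$ by a fixed rule. Let $u_k$ be the probability of not being good. We show by induction that

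$$u_k\le n_k^{-6}.\tag{9}$$

In a 0-block, any group activates in one step all nodes with $\xi_i=1$. The Chernoff bound gives $u_0\le e^{-\lambda M_0/8}$, so Eq. (9) holds for $k=0$ when $M_0$ is large.

For a $(k+1)$-block, divide the time interval into three stages of length $\tau_k$, separated by two gaps of $K$ steps. Condition on the links inside the sub-blocks and on the $\xi$ variables of the stages. Let $B'\ne B''$ be sub-blocks that are good just before and just after a gap, respectively. We bound the probability that the set $O'$ of $B'$ fails to activate any group in the family $I''$ of $B''$.

Call a node *steady* if $\xi_i=1$ throughout the gap. Except with probability $e^{-cM_k}$, the set $O'$ contains $K$ disjoint sets of $\lceil cM_k\rceil$ steady nodes each. These nodes remain active during the gap.

Consider a group $(v_1,\dots,v_K)$ of $I''$. Suppose its nodes are steady and each $v_r$ receives a link from each of the first $K-r+1$ sets. Then $v_r$ is active from the $r$-th step of the gap onward, so the whole group is active when the gap ends.

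Each link from $B'$ to $B''$ has probability at least $p=M_{k+1}^{-s/2}$, and $M_kp\le1$. The groups therefore succeed independently, each with probability at least $c(M_kp)^\kappa$. There are at least $M_k/(4K)$ of them. The transfer fails with probability at most

$$e_k=e^{-cM_k}+\exp\!\big(-c\,M_k^{\psi}\,n_k^{-s\kappa/2}\big),\qquad\psi=1-\frac{\kappa(s-2)}{2}>0 .$$

Suppose that at most one sub-block is not good in each stage and that all these transfers succeed. Start from a group in the family of a good first-stage sub-block. It restarts every other good sub-block of the second stage, and there are at least two of these. Together they restart every good sub-block of the third stage. The union of the first-stage families and the union of the third-stage sets show that the large block is good. Hence

$$u_{k+1}\le\tfrac32n_k^2u_k^2+2n_k^2e_k .$$

By Eq. (9) and $n_k\ge16$, the first term is at most $n_{k+1}^{-6}/2$. Since $M_k\ge2^{k^2}M_0$, the second term obeys the same bound for all $k$ once $M_0$ is large. This proves Eq. (9).

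For $N_L\ge M_k$ it follows that

$$\rho_L(\tau_k)\ge(1-u_k)\frac{\phi_k\lambda}2\ge\frac\lambda8,\qquad P_L(\tau_k)\ge(1-u_k)\frac{\phi_k}{2K}\ge\frac1{8K}.$$

Both quantities are nonincreasing in time, and $\tau_k\to\infty$. This proves (ii). ∎

Some condition on $b$ is necessary in (ii). For any $s>2$, we can make $\eta_l$ in Eq. (4) small by fixing $l$ and decreasing $b$. The density then lies between two PLs for every $0<\lambda<1$.

## VI. CONCLUSIONS

We have proved that threshold dynamics on HMN2d networks has a GP for every $0<\lambda<1$ when $s>s_K$, at any link density and with or without inhibition and refractoriness. For $s_K<s<4$ these networks have infinite topological dimension. The fragmentation proposed in Ref. [7] takes a precise form: every node lies in a fort whose size has an exponential tail.

Since $s_K\le8/3$, the case $s=3$ is covered for all $K\ge2$. There the stationary density vanishes for all $\lambda<1$, and the lifetime of a finite network is at most polynomial in its size. The plateaus and the jump reported in Ref. [7] can therefore only be long-lived transients. Our constants are far too crude to reproduce the measured exponents, and the estimate of Sec. II suggests that the asymptotic regime lies well beyond the simulated sizes.

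Two questions remain open. We have not shown that $-\ln\rho(t)/\ln t$ converges, only that it is eventually confined between positive bounds, which are of the same order as $\lambda\to1$. We have also not determined the order of the transition for $2<s<s_K$. Among networks of this family with $s>2$, that is the only range in which an HPT can survive the thermodynamic limit.
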